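\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape (\roman*)}, itemsep=2pt, topsep=3pt}
\usepackage{fullpage}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\fF}{\mathscr{F}}
\newcommand{\gG}{\mathscr{G}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Interest Rates and the Reversal of Commodity Prices}
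\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher interest rates are widely held to depress commodity prices by making inventories more costly. We show that, in the competitive storage model with standard demand curves, the initial fall is more than reversed. Our main theorem characterizes all functions of the price whose time average increases with interest rates whenever the cost of carry is nonnegative. It requires neither stationarity nor independence of shocks, and it lets policy respond to the commodity price. Higher rates always raise the average price if and only if the reciprocal slope of demand is convex and vanishes at zero, as with isoelastic demand. They always lower it if and only if demand is linear. In the first case, a negative conditional covariance between rates and prices becomes a positive long-run covariance. In the classical model with log-concave harvests, a higher rate fattens both tails of the stationary distribution. We also bound the initial fall sharply in terms of the time to the next stockout.
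\end{abstract}

\maketitle

\section{Introduction}

Few claims about commodity markets are repeated as often as the claim that tight money makes commodities cheap. The reasoning, developed by \citet{F86, F08, F14}, runs through the cost of carry. When interest rates go up, inventories become more expensive to finance, their owners sell, and prices fall. High-frequency evidence supports a fall in prices just after a monetary surprise \citep{Rosa, Scrim}. But the same reasoning is used to explain booms and slumps that last for years. At those horizons, data cannot easily separate the cost of carry from aggregate demand, or from the reaction of policy to prices.

The natural place to find out what the cost of carry can do is the competitive storage model \citep{Sam, WW82, SS83, DL92, DL96}. \citet*{GMS}, henceforth GMS, opened this question to analysis by adding stochastic discounting to the model. They prove that the equilibrium exists and is unique. They give conditions under which the pricing rule decreases with the interest rate and the conditional covariance of rates and prices is negative. Their simulations, which use linear demand, show a negative and persistent response of prices to a rate increase.

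The difficulty in going further is that a pricing rule compares economies holding the same stocks. An economy with higher rates soon holds smaller stocks, and this pushes its price up. Monotone comparative statics signs each of these two forces but not their sum. The sum depends on the endogenous distribution of inventories, which has no closed form.

In this paper we sign the sum. Let $D$ be the demand function and let $\phi$ be a function of the price. We prove that higher interest rates raise the time average of $\phi(P_t)$, in every economy with a nonnegative cost of carry, if and only if $\phi'/|D'|$ is nondecreasing, convex, and nonpositive at zero. The result is global and holds with probability one. Supply, demand shocks, and interest rates can be nonstationary and arbitrarily correlated, and the central bank can respond to the commodity price.

For the price itself, the answer is opposite to the usual one. Under isoelastic or semi-logarithmic demand, \emph{higher interest rates raise the average commodity price}. The price does fall on impact, but the fall is more than repaid, in expectation, by the first stockout. The usual sign holds in all economies for exactly one kind of demand curve, the linear one. For that curve we prove that higher rates raise the variance of the price. When rates are negative, the reversal holds in present value.

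We then prove three further theorems. First, in a setting where GMS obtain a negative conditional covariance, the long-run covariance of rates and prices is positive. Second, in the classical model with log-concave harvests, a higher interest rate raises both the stationary price and stationary consumption in the increasing convex order, so spikes and gluts both become more severe. Third, the fall in the log price never exceeds the rate increase times a market-valued time to the next stockout. Under isoelastic demand it never exceeds half of this product, and both constants are sharp.

These results bear on empirical work. With isoelastic demand and nonnegative carry, a negative cumulative response of prices to a temporary rate increase cannot come from the cost of carry. It must come from another channel, such as aggregate demand. The results also correct the assertion, in Proposition~3.3 of GMS, that uniformly higher rates give lower prices at all dates (Remark~\ref{r:gms}).

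Several earlier findings point in our direction. In the model of \citet{Hot}, a higher rate lowers the current price of an exhaustible resource and raises later prices. Proposition~F.1 of GMS shows that an unanticipated one-period shock, in a model with constant rates and {\sc iid} supply, lowers the price once and weakly raises it afterwards. Neither result weighs the later rise against the initial fall. That the effects of stabilization and storage depend on the curvature of demand is a theme of \citet{NS81} and of the largely numerical work of \citet{WW82, WW84}. \citet{GV} argue, from the storage model and from data, that higher rates increase volatility. To our knowledge, no earlier work signs the cumulative or long-run price effect in a general stochastic model, or identifies the demand curves for which it can be signed.

On the technical side, \citet{Hug}, \citet{AJ}, and \citet{Light} order the stationary distributions of endogenous states in related problems. Such results rank inventories but not prices. \citet{FOW} derive local formulas for interest rate responses under borrowing constraints, and \citet{RP} obtains closed forms under exponential utility. Our argument is global. It sums by parts and applies the arbitrage condition of only one of the two economies. The result on stationary distributions also uses the preservation of decreasing absolute risk aversion in dynamic programs \citep{Neave}, the variation diminishing property of log-concave densities \citep{Karlin}, and a truncation modeled on the entropy inequalities of \citet{Kru}.

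Section~\ref{s:model} sets out the model and compares inventories. Section~\ref{s:sign} treats the sign of interest rate effects and Section~\ref{s:size} their size. Section~\ref{s:concl} concludes. Proofs are in the appendices.

\section{Equilibrium Comparisons}\label{s:model}

This section describes the model and defines an increase in interest rates.

\subsection{The Model}

Information is given by a filtration $\{\fF_t\}_{t \geq 0}$, with conditional expectations $\EE_t$. All processes are adapted, and relations between random variables hold with probability one. The demand function $D \colon (0,\infty) \to \RR$ is continuously differentiable with $D' < 0$, and $p \coloneqq D^{-1}$. Demand is \emph{isoelastic} if $D(P) = A P^{-\lambda}$ with $A, \lambda > 0$, and \emph{linear} if $D'$ is constant.

Storing one unit costs $k \geq 0$ and leaves $\theta \coloneqq \me^{-\delta}$ units next period, where $\delta \geq 0$. Net supply $Y_t$ is output less any additive demand shock. Initial stocks are counted in $Y_0$, so $I_{-1} = 0$. The stochastic discount factor $M_t$ is positive, and $\Lambda_t \coloneqq M_1 \cdots M_t$ with $\Lambda_0 = 1$. An \emph{equilibrium} consists of prices $P_t > 0$, consumption $C_t = D(P_t)$, and inventories $I_t \geq 0$ such that
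\begin{gather}
  C_t + I_t = \theta I_{t-1} + Y_t, \label{e:clear} \\
  P_t + k \geq \theta \, \EE_t M_{t+1} P_{t+1},
  \quad \text{with equality if } I_t > 0. \label{e:arb}
\end{gather}
An \emph{economy} is a list of primitives together with an equilibrium satisfying the following.

\begin{assumption}\label{a:main}
Each $\Lambda_t$ is integrable and $\theta^t \, \EE \Lambda_t \to 0$. The variables $I_t$, $P_t$, and $1/P_t$ are bounded by a constant that does not depend on $t$.
\end{assumption}

The first part follows from the discounting condition of GMS, and it permits negative interest rates. Their Markov equilibria are economies in our sense when supply is bounded, $\delta > 0$, the pricing rule is positive, and their price ceiling is slack. We assume no Markov structure until Section~\ref{ss:corr}.

\subsection{Tightening}

Fix a baseline economy. Consider a second economy, marked by tildes, with the same filtration and the same $D$, $\theta$, $k$, and $\{Y_t\}$. We call it a \emph{tightening} of the baseline if, for all $t$,
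\begin{equation}\label{e:tight}
  \tilde M_{t+1} \leq M_{t+1} \quad \text{on the event } \{\tilde P_t > P_t\}.
\end{equation}

\begin{example}\textbf{(Exogenous Rates).}
If $M_t = 1/R_t$ and $\tilde M_t = 1/\tilde R_t$ with $\tilde R_t \geq R_t$, then \eqref{e:tight} holds. The increase can be temporary or permanent, announced in advance, or contingent on future events.
\end{example}

\begin{example}\textbf{(Policy Feedback).}
Let $M_{t+1} = m_{t+1}(P_t)$, where $m_{t+1}$ is a random nonincreasing function, so that the central bank raises rates when the commodity is expensive. Replacing $m_{t+1}$ by $\tilde m_{t+1} \leq m_{t+1}$ gives \eqref{e:tight}, even though realized rates need not be ordered.
\end{example}

Holding $\{Y_t\}$ fixed isolates what GMS call the speculative channel. If a monetary shock also moves net supply, take as baseline the economy with the new supply process and the old discount factors. Our results then describe what the cost of carry adds to the demand channel.

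\subsection{Inventories and Stockouts}

Let $\Delta_t \coloneqq I_t - \tilde I_t$. By \eqref{e:clear},
\begin{equation}\label{e:gap}
  \tilde C_t - C_t = \Delta_t - \theta \Delta_{t-1},
  \qquad \text{and hence} \qquad
  \sum_{t=0}^n \theta^{-t} (\tilde C_t - C_t) = \theta^{-n} \Delta_n .
\end{equation}

\begin{proposition}[\textbf{Inventories and Stockouts}]\label{p:comp}
For every tightening, $\tilde P_0 \leq P_0$ and $\Delta_t \geq 0$ for all $t$. On the event $\{I_n = 0\}$,
\[
  \tilde P_n \geq P_n
  \quad \text{and} \quad
  \sum_{t=0}^n \theta^{-t} \left[ D(\tilde P_t) - D(P_t) \right] = 0 .
\]
\end{proposition}

Thus, along any history that ends in a stockout, a tightening that lowers the price at one date raises it at another.

\begin{remark}\label{r:gms}
Proposition~3.3 of GMS states that uniformly higher rates lower the pricing rule, and that they lower the realized price at every date. The second statement is false. If stockouts recur, Proposition~\ref{p:comp} shows that it holds only when the two price processes coincide. Appendix~\ref{a:sign} contains an explicit counterexample.
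\end{remark}

\begin{remark}
GMS mention overshooting of the mean impulse response as a possibility. Under linear demand, it must occur if the shock dies out fast enough. Suppose the two economies use the same Markov pricing rule, their exogenous states agree from a random date $\sigma$ onward, $\EE \theta^{-\sigma} < \infty$, and stockouts recur. For $t \geq \sigma$ we have $\tilde C_t \leq C_t$, so $\theta^{-t} \Delta_t$ is nonincreasing and eventually zero. Dominated convergence in \eqref{e:gap} gives $\sum_{t \geq 0} \theta^{-t} \EE (\tilde P_t - P_t) = 0$. A response that starts below zero must therefore rise above it.
\end{remark}

\section{Interest Rates and Prices: The Sign of the Effect}\label{s:sign}

We now ask whether the initial fall or the later rise dominates.

\subsection{Causality}

We say that an economy has \emph{nonnegative carry} if
\begin{equation}\label{e:carry}
  P_t \leq \theta \, \EE_t P_{t+1} \quad \text{on the event } \{I_t > 0\}.
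\end{equation}
By \eqref{e:arb}, this means that interest, risk premia, and storage fees add up to a nonnegative amount whenever stocks are held. It holds if $M_t \leq 1$. We impose it only on the baseline.

\begin{theorem}[\textbf{Characterization of Interest Rate Effects}]\label{t:main}
Fix $D$, let $\phi \colon (0,\infty) \to \RR$ be continuously differentiable, and set $g \coloneqq \phi'/|D'|$. The following are equivalent.
\begin{enumerate}
\item The function $g$ is nondecreasing and convex, and $g(0+) \leq 0$.
\item For every economy with nonnegative carry, every tightening, and every integrable stopping time $\tau$ with $I_\tau = 0$,
\[
  \EE \sum_{t=0}^{\tau} \left[ \phi(\tilde P_t) - \phi(P_t) \right] \geq 0 .
\]
\item For every economy with nonnegative carry and every tightening,
\[
  \liminf_{n \to \infty} \frac1n \sum_{t=0}^{n} \left[ \phi(\tilde P_t) - \phi(P_t) \right] \geq 0
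  \quad \text{with probability one}.
\]
\item The inequality in (iii) holds whenever $k = 0$, both economies have constant nonnegative interest rates, and supply is driven by a finite irreducible Markov chain.
\end{enumerate}
\end{theorem}

To see the logic, note that $g(P)$ is the rise in $\phi$ when one unit is withdrawn from consumption at price $P$. Selling a stored unit one period early lowers $\phi$ by $g(P_t)$ today and raises it by $\theta \, \EE_t g(P_{t+1})$ tomorrow. Stocks are held only when the price is expected to rise, and (i) is exactly what makes the second term at least as large as the first. By Proposition~\ref{p:comp}, every tightening is a combination of such early sales.

When the statements of the theorem hold, we say that \emph{higher rates always raise the average of} $\phi(P)$. For the price itself, the relevant condition is that
\begin{equation}\label{e:curv}
  1/|D'(P)| \text{ is convex in } P \text{ and tends to zero as } P \downarrow 0.
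\end{equation}
This holds for isoelastic demand with any elasticity, and for semi-logarithmic demand $D(P) = a - \lambda \ln P$. If $p$ is read as marginal utility, the convexity in \eqref{e:curv} is decreasing absolute prudence \citep{Kim}.

\begin{corollary}[\textbf{Reversal of the Price Effect}]\label{c:mean}
Higher rates always raise the average price if and only if \eqref{e:curv} holds. They always lower it if and only if demand is linear. Moreover, under \eqref{e:curv} and nonnegative carry, any tightening that changes the price process and satisfies $\EE \Delta_n \to 0$ has a strictly positive cumulative impulse response:
\[
  \sum_{t=0}^\infty \EE (\tilde P_t - P_t) \in (0, \infty].
\]
\end{corollary}

Linear and isoelastic demand are the two standard specifications, and they are often treated as interchangeable. They agree about the sign of the impact effect and disagree about the sign of the cumulative effect. Both imply that higher rates raise the second moment of the price.

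\begin{corollary}[\textbf{Higher Moments}]\label{c:vol}
Under \eqref{e:curv}, higher rates always raise the averages of $P^m$ and $(P - z)_+^2$, for all integers $m \geq 1$ and all $z > 0$. Under linear demand and nonnegative carry, the sample variances $v_n$ and $\tilde v_n$ of the first $n$ prices satisfy $\liminf_n (\tilde v_n - v_n) \geq 0$ for every tightening.
\end{corollary}

Theorem~\ref{t:main} also shows what cannot be signed. For example, under isoelastic demand and $\phi = \ln$, the function $g$ is proportional to $P^\lambda$. When $\lambda < 1$, neither $g$ nor $-g$ satisfies (i), so the average log price can move either way.

Condition \eqref{e:carry} can be dropped if sums are replaced by present values.

\begin{proposition}[\textbf{Negative Interest Rates}]\label{p:neg}
Take any economy and any tightening, and let $q_t \coloneqq \theta \, \EE_t M_{t+1}$. Suppose that either
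\begin{enumerate}[label={\upshape (\alph*)}]
\item $\phi$ satisfies (i) of Theorem~\ref{t:main}, $q_t \leq 1$ for all $t$, and $W_t = \Lambda_t$; or
\item demand is isoelastic, $\phi(P) = P$, and $W_t = \Lambda_t \prod_{j < t} \max\{1, q_j\}^\lambda$.
\end{enumerate}
Then $\EE \sum_{t=0}^\tau W_t [\phi(\tilde P_t) - \phi(P_t)] \geq 0$ for every stopping time $\tau \leq \infty$ such that $\EE \sum_{t=0}^\tau W_t < \infty$ and $I_\tau = 0$ on $\{\tau < \infty\}$.
\end{proposition}

Case (a) allows the risk-free rate to fall as low as $-\delta$. Case (b) puts no lower bound on it.

\subsection{Correlations}\label{ss:corr}

We now specialize to the Markov model of the speculative channel in GMS. Let $k = 0$, $\delta > 0$, $D(0+) = \infty$, and $M_t = 1/R_t$. Let $\{R_t\}$ be an irreducible, stochastically monotone Markov chain on a finite subset of $[1, \infty)$. Let $\{Y_t\}$ be {\sc iid} and independent of $\{R_t\}$, with values in $[b, \bar y]$, where $b$ is in the range of $D$. Availability is $X_t \coloneqq \theta I_{t-1} + Y_t$.

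We use the following facts from Theorem~2.1, Proposition~2.1, and Theorem~A.1 of GMS. There is a unique continuous function $f$, nonincreasing in $x \in [b, \infty)$, with $p(x) \leq f(x,r) \leq p(b)$ and
\begin{equation}\label{e:fe}
  f(x, r) = \max \left\{ \theta \, \EE \left[ \frac{f(\theta \, i(x,r) + Y_1, R_1)}{R_1} \,\Big|\, R_0 = r \right], \; p(x) \right\},
\end{equation}
where $i(x,r) \coloneqq x - D(f(x,r))$. The storage rule $i$ is nondecreasing in $x$, and time iteration on \eqref{e:fe}, started from $p$, converges uniformly to $f$. (The ceiling and the free disposal region in GMS play no role, since $\theta/R_t < 1$ and $p > 0$.) The equilibrium is $P_t = f(X_t, R_t)$ and $I_t = i(X_t, R_t)$.

Both $i$ and $x - i$ are nondecreasing in $x$, so each is $1$-Lipschitz. Hence $x \mapsto \theta \, i(x,r) + y$ is a $\theta$-contraction of $[b, \bar x]$, where $\bar x \coloneqq (\bar y - \theta b)/(1-\theta)$. Starting from any availability at date $-n$ and letting $n \to \infty$ gives the \emph{stationary equilibrium}. Its prices lie in $[p(\bar x), p(b)]$.

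Proposition~3.2 of GMS shows that $\Cov_{t-1}(P_t, R_t) \leq 0$ in this setting. At low frequencies the sign is reversed.

\begin{theorem}[\textbf{Positive Long-Run Correlation}]\label{t:corr}
If \eqref{e:curv} holds, then in the stationary equilibrium
\[
  \liminf_{n \to \infty} \frac1n \Cov \left( \sum_{t=1}^n P_t, \; \sum_{t=1}^n R_t \right) \geq 0 .
\]
The inequality is strict unless $\Cov_{t-1}(P_t, R_t) = 0$ with probability one.
\end{theorem}

Thus, whenever interest rate surprises depress prices, long averages of rates and prices are positively correlated. This needs no common demand shock and no reaction of policy. The pattern recalls Gibson's paradox, the positive historical association between interest rates and wholesale prices \citep{BS}.

\subsection{Distributions}

In the classical model, with a constant rate and {\sc iid} harvests, we can rank more statistics than Theorem~\ref{t:main} allows, under a weaker condition on demand. The condition is that $P |D'(P)|$ is nonincreasing, or equivalently that $p$ is log-convex. It follows from \eqref{e:curv}.

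\begin{theorem}[\textbf{Spikes and Gluts}]\label{t:icx}
In the setting of Section~\ref{ss:corr}, suppose that $P|D'(P)|$ is nonincreasing and that $Y_t$ has a log-concave density with support $[b, \bar y]$. Consider the stationary equilibria at constant gross rates $1 \leq R \leq \tilde R$. For every nondecreasing convex $\phi \colon \RR \to \RR$,
\[
  \EE \phi(\tilde P_t) \geq \EE \phi(P_t)
  \quad \text{and} \quad
  \EE \phi(\tilde C_t) \geq \EE \phi(C_t).
\]
\end{theorem}

The first inequality says that a higher rate raises the expected excess of the price over every threshold. Since consumption is high when the price is low, the second says that gluts also deepen. The theorem covers isoelastic demand with uniform or truncated normal harvests.

\section{Quantitative Bounds}\label{s:size}

This section bounds the initial fall from above and the long-run rise from below. We set $k = 0$, as in the quantitative analysis of GMS.

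\subsection{The Initial Fall}

Return to the general model of Section~\ref{s:model}. Let $\tau_t \coloneqq \inf\{j \geq t : I_j = 0\}$ be the next stockout in the baseline, and define
\[
  T_t \coloneqq \EE_t \sum_{j = t+1}^{\tau_t} \frac{\Lambda_j P_j}{\Lambda_t P_t} \in [0, \infty].
\]
This is the value, in units of the spot commodity, of a claim to one unit per period until the next stockout. If $\delta = 0$ and $\tau_t$ is known, then $T_t = \tau_t - t$. If $\tau_t \leq t + n$, then \eqref{e:arb} gives $T_t \leq \sum_{j=1}^n \me^{\delta j}$.

\begin{theorem}[\textbf{Sharp Bounds on the Price Decline}]\label{t:size}
Consider a tightening with $\tilde M_t \geq \me^{-s} M_t$ for all $t$, where $s > 0$.
\begin{enumerate}
\item For any demand function, $\ln (P_t / \tilde P_t) \leq s \, T_t$ for all $t$.
\item If demand is isoelastic and $\theta \, \EE_t M_{t+1} \leq 1$ for all $t$, then $\ln (P_t / \tilde P_t) \leq s \, T_t / 2$ for all $t$.
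\end{enumerate}
Neither of the constants $1$ and $1/2$ can be lowered.
\end{theorem}

In overshooting models that follow \citet{F86}, the price gap equals the whole cumulated path of the rate increase, and so it grows without limit as the shock becomes more persistent. Theorem~\ref{t:size} shows that stockouts cut this sum short. For example, take quarterly periods with $\delta = 0.02$, and suppose a stockout is certain within two years. Under (ii), even a permanent increase of 100 basis points in the annual rate lowers the price by at most $1.1\%$, whatever the elasticity of demand.

\subsection{The Long-Run Rise}

The long-run effect is of first order in the loss of inventories.

\begin{proposition}[\textbf{Size of the Long-Run Effect}]\label{p:long}
In the setting of Section~\ref{ss:corr}, let demand be isoelastic. Consider the stationary equilibria at constant gross rates $1 \leq \me^r \leq \tilde R$, driven by the same harvests. Then
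\[
  \EE \tilde P_t - \EE P_t \geq \left( \frac{r}{\lambda} + r + \delta \right) \EE \left[ P_t \, \frac{I_t - \tilde I_t}{C_t} \right].
\]
\end{proposition}

With $\lambda = 0.06$ and annual values $r = 0.02$ and $\delta = 0.08$, the coefficient is about $0.43$. A rate increase that lowers stocks by five percent of annual consumption, on a price-weighted average, then raises the mean price by more than two percent.

\section{Conclusion}\label{s:concl}

We have characterized the functions of the commodity price whose averages respond to interest rates with a definite sign. Higher rates lower the price on impact, by an amount that the next stockout limits. With standard convex demand curves they raise it on average, and they make spikes more severe.

These results concern the cost of carry. They do not sign the demand channel, and they do not cover production that responds to prices with a lag. We also do not know whether log-concavity can be removed from Theorem~\ref{t:icx}.

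\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{s:model}}

\begin{lemma}\label{l:zero}
If $\{\xi_t\}$ is nonnegative and uniformly bounded, and $\xi_t \leq \theta \, \EE_t M_{t+1} \xi_{t+1}$ for all $t$, then $\xi_t = 0$ for all $t$.
\end{lemma}

\begin{proof}
The sequence $\theta^t \, \EE \Lambda_t \xi_t$ is nonnegative and nondecreasing, and it tends to zero by Assumption~\ref{a:main}. So it vanishes, and $\Lambda_t > 0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Let $E_t \coloneqq \{\Delta_t < 0, \, \tilde P_t > P_t\}$ and $\xi_t \coloneqq (\tilde P_t - P_t) \mathbf 1_{E_t}$. On $E_t$ we have $\tilde I_t > 0$, so \eqref{e:arb} and \eqref{e:tight} give
\[
  \tilde P_t + k = \theta \, \EE_t \tilde M_{t+1} \tilde P_{t+1} \leq \theta \, \EE_t M_{t+1} \tilde P_{t+1}.
\]
Subtracting \eqref{e:arb} for the baseline yields $\xi_t \leq \theta \, \EE_t M_{t+1} (\tilde P_{t+1} - P_{t+1})$ on $E_t$. If $E_t$ occurs and $\tilde P_{t+1} > P_{t+1}$, then \eqref{e:gap} gives $\Delta_{t+1} < \theta \Delta_t < 0$, so $E_{t+1}$ occurs. Hence $\tilde P_{t+1} - P_{t+1} \leq \xi_{t+1}$ on $E_t$. Lemma~\ref{l:zero} applies and shows that each $E_t$ is null.

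If $\Delta_{t-1} \geq 0$ and $\Delta_t < 0$, then $\tilde C_t < C_t$ by \eqref{e:gap}, so $E_t$ occurs. Since $\Delta_{-1} = 0$, induction gives $\Delta_t \geq 0$ for all $t$. In particular $\tilde C_0 \geq C_0$. On $\{I_n = 0\}$ we have $\Delta_n = 0$, and the remaining claims follow from \eqref{e:gap}.
\end{proof}

\section{Proofs for Section~\ref{s:sign}}\label{a:sign}

\subsection{Causality}

Fix a tightening, write $g_t \coloneqq g(P_t)$, and let
\[
  B_t \coloneqq \int_{P_t}^{\tilde P_t} [g(u) - g_t] \, |D'(u)| \diff u .
\]
If $g$ is nondecreasing, then $B_t \geq 0$. Since $\phi' = g |D'|$, equation \eqref{e:gap} gives
\begin{equation}\label{e:one}
  \phi(\tilde P_t) - \phi(P_t) = B_t + g_t (C_t - \tilde C_t) = B_t + g_t (\theta \Delta_{t-1} - \Delta_t).
\end{equation}
For any weights $\{W_t\}$, summation by parts yields
\begin{equation}\label{e:parts}
  \sum_{t=0}^n W_t [\phi(\tilde P_t) - \phi(P_t)]
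  = \sum_{t=0}^n W_t B_t + \sum_{t=0}^{n-1} \Delta_t (\theta W_{t+1} g_{t+1} - W_t g_t) - W_n g_n \Delta_n .
\end{equation}

\begin{lemma}\label{l:sum}
Let $g$ be nondecreasing, and let $\{W_t\}$ be positive with
\begin{equation}\label{e:sub}
  W_t g_t \leq \theta \, \EE_t W_{t+1} g_{t+1} \quad \text{on } \{I_t > 0\}.
\end{equation}
If $\tau \leq \infty$ is a stopping time with $\EE \sum_{t=0}^\tau W_t < \infty$, then
\[
  \EE \sum_{t=0}^\tau W_t [\phi(\tilde P_t) - \phi(P_t)]
  \geq \EE \sum_{t=0}^\tau W_t B_t - \EE \left[ W_\tau g_\tau \Delta_\tau \mathbf 1\{\tau < \infty\} \right].
\]
\end{lemma}

\begin{proof}
Apply \eqref{e:parts} with $n = \tau$. On $\{\tau = \infty\}$ the last term drops out, because $W_n \to 0$ there. By Assumption~\ref{a:main}, all the sums are absolutely integrable. Since $\{t < \tau\} \in \fF_t$, the middle sum has expectation
\[
  \sum_{t \geq 0} \EE \left[ \mathbf 1\{t < \tau\} \, \Delta_t \, (\theta \, \EE_t W_{t+1} g_{t+1} - W_t g_t) \right].
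\]
Each term is nonnegative by \eqref{e:sub}, because $0 \leq \Delta_t \leq I_t$.
\end{proof}

\begin{lemma}\label{l:jensen}
Let $g$ satisfy (i) of Theorem~\ref{t:main}, and let $N_{t+1} \coloneqq W_{t+1}/W_t$. If $\theta \, \EE_t N_{t+1} \leq 1$ and $P_t \leq \theta \, \EE_t N_{t+1} P_{t+1}$ on $\{I_t > 0\}$, then \eqref{e:sub} holds.
\end{lemma}

\begin{proof}
Let $u \mapsto \alpha + \gamma u$ be the supporting line of $g$ at $P_t$ given by the right derivative. Then $\gamma \geq 0$ and $\alpha \leq g(0+) \leq 0$. On $\{I_t > 0\}$,
\[
  \theta \, \EE_t N_{t+1} g_{t+1}
  \geq \alpha \theta \, \EE_t N_{t+1} + \gamma \theta \, \EE_t N_{t+1} P_{t+1}
  \geq \alpha + \gamma P_t = g_t. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i). By \eqref{e:carry} and Lemma~\ref{l:jensen}, condition \eqref{e:sub} holds with $W_t = 1$. Lemma~\ref{l:sum} gives (ii), since $\Delta_\tau = 0$. Also, by \eqref{e:parts},
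\[
  \sum_{t=0}^n [\phi(\tilde P_t) - \phi(P_t)]
  \geq \sum_{t=0}^{n-1} \theta \Delta_t (g_{t+1} - \EE_t g_{t+1}) - g_n \Delta_n .
\]
The sum on the right is a martingale with bounded increments, so it is $o(n)$ with probability one. The last term is bounded. This proves (iii), which contains (iv).

It remains to show that each of (ii) and (iv) implies (i). Fix $\theta \in (0,1)$, a positive random variable $Q$ taking at most two values, and a number $P$ with $0 < P \leq \theta \, \EE Q$. Set $k = 0$, $R \coloneqq \theta \, \EE Q / P \geq 1$, $M_t = 1/R$, and $\ell \coloneqq \min Q$. Fix $\iota > 0$. We build an economy that starts in the first of the following phases.
\begin{itemize}
\item \emph{Harvest.} Supply is $D(P) + \iota$, the price is $P$, and inventories are $\iota$. A sale follows.
\item \emph{Sale.} A fresh copy of $Q$ is drawn. Supply is $D(Q) - \theta \iota$, the price is $Q$, and inventories are zero. An idle period follows.
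\item \emph{Idle.} Supply is $D(\ell)$, the price is $\ell$, and inventories are zero. A harvest follows with probability $\epsilon$, and another idle period otherwise.
\end{itemize}
Choose $\epsilon \in (0,1)$ so that $\theta [(1-\epsilon) \ell + \epsilon P] \leq \ell$. Then \eqref{e:clear}, \eqref{e:arb}, \eqref{e:carry}, and Assumption~\ref{a:main} hold, and supply is driven by a finite irreducible chain.

For small $\eta > 0$, reduce inventories at harvests to $\iota - \eta$. Market clearing changes the harvest and sale prices to
\[
  \tilde P = p(D(P) + \eta) < P
  \quad \text{and} \quad
  \tilde Q = p(D(Q) - \theta \eta) > Q .
\]
These prices form an equilibrium at the constant rate $\tilde R \coloneqq \theta \, \EE \tilde Q / \tilde P > R$. Indeed, \eqref{e:arb} holds with equality at harvests, and the inequalities in the other two phases are only relaxed. So we have a tightening. The expected change in $\phi$ over one cycle is
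\[
  \Gamma(\eta) \coloneqq \phi(\tilde P) - \phi(P) + \EE [\phi(\tilde Q) - \phi(Q)]
  = \eta \, [\theta \, \EE g(Q) - g(P)] + o(\eta).
\]
Statement (ii) with $\tau = 1$ gives $\Gamma(\eta) \geq 0$. So does (iv), because the time average in (iii) converges to $\Gamma(\eta)$ times the stationary probability of a harvest. In either case,
\[
  g(P) \leq \theta \, \EE g(Q) \quad \text{whenever } \theta \in (0,1) \text{ and } 0 < P \leq \theta \, \EE Q .
\]
Taking $P = \theta \, \EE Q$ and $\theta \uparrow 1$ shows that $g$ is convex. Taking a constant $Q > P$ and $\theta \uparrow 1$ shows that $g$ is nondecreasing. Taking $Q = 1$ and $P = \theta \downarrow 0$ gives $g(0+) \leq 0$.
\end{proof}

With isoelastic demand and small $\iota$, the two economies just built satisfy the assumptions of GMS. They coincide with the equilibria of GMS, since Proposition~\ref{p:comp}, applied in both directions with equal discount factors, gives uniqueness. As $\tilde R > R$ and $\tilde Q > Q$, they are the counterexample mentioned in Remark~\ref{r:gms}.

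\begin{proof}[Proof of Corollary~\ref{c:mean}]
For $\phi(P) = P$ we have $g = 1/|D'| > 0$. A positive convex function with $g(0+) = 0$ is strictly increasing, so (i) is equivalent to \eqref{e:curv}. For $\phi(P) = -P$ we have $g = -1/|D'| < 0$. A nondecreasing convex function on $(0, \infty)$ that is bounded above is constant, so (i) holds exactly when demand is linear.

For the last claim, take expectations in \eqref{e:parts} with $W_t = 1$ and $\phi(P) = P$. The two sums on the right then have nonnegative terms, and the last term tends to zero. Since $g$ is strictly increasing, $B_t > 0$ whenever $\tilde P_t \neq P_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:vol}]
In the first claim, $\phi'$ and $1/|D'|$ are nonnegative, nondecreasing, and convex. So is their product, which vanishes at zero. Under linear demand, both $\phi(P) = P^2$ and $\phi(P) = -P$ satisfy (i). Hence a tightening asymptotically raises the sample second moment and lowers the sample mean. Sample means are positive and bounded, so the claim on variances follows.
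\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:neg}]
By Lemma~\ref{l:sum}, it suffices to check \eqref{e:sub}. On $\{I_t > 0\}$ we have $P_t \leq \theta \, \EE_t M_{t+1} P_{t+1}$. Case (a) therefore follows from Lemma~\ref{l:jensen}. In case (b), $g$ is proportional to $P^{1+\lambda}$. Jensen's inequality under the conditional density $\theta M_{t+1}/q_t$ gives
\begin{equation}\label{e:power}
  \theta \, \EE_t M_{t+1} P_{t+1}^{1+\lambda}
  \geq q_t^{-\lambda} (\theta \, \EE_t M_{t+1} P_{t+1})^{1+\lambda}
  \geq q_t^{-\lambda} P_t^{1+\lambda}
  \quad \text{on } \{I_t > 0\}.
\end{equation}
Multiplying by $W_t \max\{1, q_t\}^\lambda$ gives \eqref{e:sub}.
\end{proof}

\subsection{Correlations}

\begin{proof}[Proof of Theorem~\ref{t:corr}]
Below, $K$ and $c$ are positive constants and $\rho \in (0,1)$. They depend only on the primitives and may change from line to line.

\emph{Step 1: Coupling.} Start two copies of the model from $(x, r)$ and $(\tilde x, \tilde r)$, where $x, \tilde x \in [b, \bar x]$ and $r \leq \tilde r$. Give them the same harvests, and generate their rates from common uniform draws by inverting the transition distribution functions. By monotonicity, $R_t \leq \tilde R_t$ for all $t$. Some state moves to the highest state with positive probability, so by monotonicity the highest state does too. The chain is therefore aperiodic, and $\EE (\tilde R_t - R_t)$ decays geometrically. Since the state space is finite, so does the probability that $R_t \neq \tilde R_t$. For $t \geq 1$,
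\[
  |I_t - \tilde I_t| \leq \theta |I_{t-1} - \tilde I_{t-1}| + (\bar x - b) \mathbf 1\{R_t \neq \tilde R_t\}.
\]
Also, $f = p(x - i)$ is Lipschitz in $x$ on $[b, \bar x]$. Hence
\begin{equation}\label{e:couple}
  \EE |R_t - \tilde R_t| + \EE |I_t - \tilde I_t| + \EE |P_t - \tilde P_t| \leq K \rho^t .
\end{equation}

\emph{Step 2: Cumulative responses.} Let $U_m(x,r)$ and $V_m(r)$ be the expectations of $\sum_{t=0}^m P_t$ and $\sum_{t=0}^m R_t$ from the initial state $(x,r)$. By \eqref{e:couple}, their oscillations are bounded uniformly in $m$. Now let $r \leq \tilde r$. The copy started from $(x, \tilde r)$ is a tightening of the copy started from $(x, r)$, which has nonnegative carry.

Take $\phi(P) = P$. By \eqref{e:curv}, $g(u) - g(v) \geq (u - v) g(v)/v$ for $u \geq v$. Prices lie in a compact subset of $(0, \infty)$, so $B_0 \geq c (\tilde P_0 - P_0)^2$. Lemmas~\ref{l:sum} and~\ref{l:jensen}, with $W_t = 1$ and $\tau = m$, combine with \eqref{e:couple} to give
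\[
  U_m(x, \tilde r) - U_m(x, r) \geq c \, [f(x, \tilde r) - f(x, r)]^2 - K \rho^m .
\]
Moreover, $\tilde r - r \leq V_m(\tilde r) - V_m(r) \leq K$. Thus, for any two rates $r$ and $\tilde r$,
\begin{equation}\label{e:prod}
  [U_m(x, \tilde r) - U_m(x, r)] [V_m(\tilde r) - V_m(r)]
  \geq c \, |\tilde r - r| \, [f(x, \tilde r) - f(x, r)]^2 - K \rho^m .
\end{equation}

\emph{Step 3: The covariance.} In the stationary equilibrium, let $\fF_t$ be generated by rates and harvests up to $t$, and let $\gG_t$ be generated by $\fF_{t-1}$ and $Y_t$. Set $S \coloneqq \sum_{t=1}^n P_t$ and $S' \coloneqq \sum_{t=1}^n R_t$. Decompose both into martingale differences along $\fF_0 \subset \gG_1 \subset \fF_1 \subset \cdots \subset \fF_n$. Since $\EE [S' \mid \gG_t] = \EE_{t-1} S'$,
\[
  \Cov(S, S') = \Cov(\EE_0 S, \EE_0 S') + \sum_{t=1}^n \EE \Cov \left( U_{n-t}(X_t, R_t), V_{n-t}(R_t) \mid \gG_t \right).
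\]
The first term is bounded in $n$, by \eqref{e:couple}. Let $R_t'$ be a conditionally independent copy of $R_t$ given $\gG_t$. As $X_t$ is $\gG_t$-measurable, the conditional covariance is half the conditional mean of the left side of \eqref{e:prod} at $(x, r, \tilde r) = (X_t, R_t, R_t')$ and $m = n-t$. By stationarity,
\[
  \Cov(S, S') \geq c \, n \, \zeta - K,
  \quad \text{where} \quad
  \zeta \coloneqq \EE \left\{ |R_1 - R_1'| \, [f(X_1, R_1) - f(X_1, R_1')]^2 \right\}.
\]
This proves the inequality, and it is strict if $\zeta > 0$. If $\zeta = 0$, then $f(X_1, R_1) = f(X_1, R_1')$, so $\Cov(P_1, R_1 \mid \gG_1) = 0$. Since $\EE[R_1 \mid \gG_1] = \EE_0 R_1$, it follows that $\Cov_0(P_1, R_1) = 0$.
\end{proof}

\subsection{Distributions}

The hypotheses of Theorem~\ref{t:icx} are in force throughout this subsection. The first lemma is a classical variation diminishing property \citep{Karlin}, proved here in the form we need.

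\begin{lemma}\label{l:cross}
Let $h$ be bounded and continuous on $[b, \infty)$, and suppose that $h(x) \geq 0$ implies $h(x') \geq 0$ for all $x' > x$. If $0 \leq a < a'$ and $\EE h(a + Y) \geq 0$, then $\EE h(a' + Y) \geq 0$.
\end{lemma}

\begin{proof}
Let $\psi$ be the density of $Y$, and let $x_0 \coloneqq \inf\{x : h(x) \geq 0\}$. Then $h < 0$ to the left of $x_0$ and $h \geq 0$ to the right. The hypothesis forces $x_0 < a + \bar y$. If $x_0 \leq a' + b$, the claim is clear. Otherwise $x_0 - a$ and $x_0 - a'$ lie in $(b, \bar y)$, so $\omega \coloneqq \psi(x_0 - a')/\psi(x_0 - a)$ is positive and finite. By log-concavity, $\psi(x - a') - \omega \psi(x - a)$ is nonpositive for $x \leq x_0$ and nonnegative for $x \geq x_0$. Multiplying by $h$ and integrating gives $\EE h(a' + Y) \geq \omega \, \EE h(a + Y) \geq 0$.
\end{proof}

Let $f$ and $\tilde f$ be the pricing rules at the rates $R$ and $\tilde R$. The next lemma shows that the gap between the two demands for storage is widest at low prices.

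\begin{lemma}\label{l:gap}
Both $f$ and $\tilde f$ are decreasing bijections from $[b, \infty)$ to $(0, p(b)]$. The storage demands $J \coloneqq f^{-1} - D$ and $\tilde J \coloneqq \tilde f^{-1} - D$ are nonincreasing, and $G \coloneqq J - \tilde J$ is nonnegative and nonincreasing.
\end{lemma}

\begin{proof}
Let $\beta \coloneqq \theta/R$ and $\tilde \beta \coloneqq \theta/\tilde R$, so that $\tilde\beta \leq \beta < 1$. Time iteration starts from $f_0 = p$ and can be written as follows. Given $f_n$, set $F_n(I) \coloneqq \beta \, \EE f_n(\theta I + Y)$ for $I \geq 0$. Let $J_{n+1}(P) \coloneqq F_n^{-1}(P)$ if $P \leq F_n(0)$, and $J_{n+1}(P) \coloneqq 0$ otherwise. Then $f_{n+1}^{-1} = D + J_{n+1}$. Define the corresponding objects with tildes using $\tilde \beta$. We prove by induction that
\begin{enumerate}[label={\upshape (\alph*)}]
\item $f_n$ and $\tilde f_n$ are log-convex decreasing bijections from $[b, \infty)$ to $(0, p(b)]$;
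\item $G_n \coloneqq f_n^{-1} - \tilde f_n^{-1}$ is nonnegative and nonincreasing.
\end{enumerate}
A positive, continuous, strictly decreasing function $F$ is log-convex if and only if $u \mapsto F^{-1}(\me^u)$ is convex. The map $u \mapsto D(\me^u)$ is convex by hypothesis, so both claims hold for $n = 0$. Suppose they hold for $n$.

The function $F_n$ is continuous, decreases strictly to zero, and has $F_n(0) < p(b)$. It is log-convex by H\"older's inequality. Hence $u \mapsto J_{n+1}(\me^u)$ is convex and nonincreasing, and $u \mapsto (D + J_{n+1})(\me^u)$ is convex and strictly decreasing. The same holds with tildes. This proves (a) for $n+1$.

For (b), fix $e \geq 0$ and let $h(x) \coloneqq \beta f_n(x + e) - \tilde \beta \tilde f_n(x)$. We claim that $h$ satisfies the hypothesis of Lemma~\ref{l:cross}. Suppose $h(x) \geq 0$ and $x' > x$. Let $e' \coloneqq G_n(\tilde f_n(x))$, so that $f_n(x + e') = \tilde f_n(x)$. By (b), $G_n(\tilde f_n(x')) \geq e'$, and so $\tilde f_n(x') \leq f_n(x' + e')$. Therefore
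\[
  \frac{f_n(x' + e)}{\tilde f_n(x')} \geq \frac{f_n(x' + e)}{f_n(x' + e')} .
\]
If $e \leq e'$, the right side is at least $1 \geq \tilde \beta / \beta$. If $e > e'$, log-convexity shows that it is at least
\[
  \frac{f_n(x+e)}{f_n(x + e')} = \frac{f_n(x+e)}{\tilde f_n(x)} \geq \frac{\tilde \beta}{\beta}.
\]
In both cases $h(x') \geq 0$, as claimed.

Since $f_n \geq \tilde f_n$, we have $F_n \geq \tilde F_n$, and so $G_{n+1} \geq 0$. For $P \geq \tilde F_n(0)$, the function $G_{n+1}$ equals $J_{n+1}$ and is nonincreasing. Now let $P' < P \leq \tilde F_n(0)$. Put $I \coloneqq \tilde J_{n+1}(P)$, $I' \coloneqq \tilde J_{n+1}(P') > I$, and $d \coloneqq G_{n+1}(P)$, and take $e = \theta d$. Then
\[
  \EE h(\theta I + Y) = F_n(I + d) - \tilde F_n(I) = 0.
\]
Lemma~\ref{l:cross} gives $F_n(I' + d) \geq \tilde F_n(I') = P'$. Hence $J_{n+1}(P') \geq I' + d$, that is, $G_{n+1}(P') \geq G_{n+1}(P)$. This completes the induction.

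Finally, $f_n \to f$ uniformly. So $f$ is convex, vanishes at infinity, and has $f(b) = p(b)$. It is also continuous and positive, and therefore strictly decreasing. It follows that $f_n^{-1} \to f^{-1}$ pointwise. The same holds with tildes, and the stated properties pass to the limit.
\end{proof}

Drive the two stationary equilibria by the same harvests. They are then jointly stationary. Applying Proposition~\ref{p:comp} from a common availability at date $-n$, and letting $n \to \infty$, gives $\Delta_t \geq 0$. Also, $\Delta_t = J(P_t) - \tilde J(\tilde P_t)$. The next lemma is a truncated form of \eqref{e:gap}. We write $\wedge$ and $\vee$ for minimum and maximum.

\begin{lemma}\label{l:trunc}
Let $z \in (0, p(b)]$, $c \coloneqq D(z)$, and $d \coloneqq G(z)$. Then
\begin{equation}\label{e:trunc}
  (C_t \wedge c) - (\tilde C_t \wedge c) \geq (\theta \Delta_{t-1} \wedge d) - (\Delta_t \wedge d).
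\end{equation}
\end{lemma}

\begin{proof}
Let $a \coloneqq C_t - \tilde C_t = \theta \Delta_{t-1} - \Delta_t$. Both sides of \eqref{e:trunc} lie between $0$ and $a$.

Suppose $a \geq 0$, so that $\tilde P_t \geq P_t$. If $C_t \leq c$, the left side equals $a$. If $C_t > c$, then $P_t < z$ and $\theta \Delta_{t-1} \geq \Delta_t \geq G(P_t) \geq d$, so the right side is zero.

Suppose $a < 0$, so that $\tilde P_t < P_t$. If $C_t \geq c$, the left side is zero. If $C_t < c$, then $P_t > z$ and $\theta \Delta_{t-1} < \Delta_t \leq G(P_t) \leq d$, so the right side equals $a$.

In all four cases \eqref{e:trunc} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:icx}]
Adding \eqref{e:gap} to \eqref{e:trunc} gives
\[
  (\tilde C_t - c)_+ - (C_t - c)_+ \geq (\Delta_t - d)_+ - (\theta \Delta_{t-1} - d)_+ .
\]
By stationarity, the right side has nonnegative mean. This holds for every $c \geq b$, and consumption is at least $b$, so the claim on consumption follows.

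For prices, let $\phi_z(P) \coloneqq \int_z^{P \vee z} u |D'(u)| \diff u$ and $\Delta_t^d \coloneqq \Delta_t \wedge d$. Then
\begin{align*}
  \phi_z(\tilde P_t) - \phi_z(P_t)
  &\geq (P_t \vee z) \, [(C_t \wedge c) - (\tilde C_t \wedge c)] \\
  &\geq P_t \, [(C_t \wedge c) - (\tilde C_t \wedge c)]
  \geq P_t \, (\theta \Delta_{t-1}^d - \Delta_t^d).
\end{align*}
The first inequality replaces the factor $u$ by $P_t \vee z$ in the integral from $P_t \vee z$ to $\tilde P_t \vee z$. The second holds because the bracket is nonnegative when $P_t < z$. The third uses \eqref{e:trunc} and $(\theta \Delta) \wedge d \geq \theta (\Delta \wedge d)$. If $\Delta_t^d > 0$, then $I_t > 0$, and so $\theta \, \EE_t P_{t+1} = R P_t$. By stationarity,
\[
  \EE \phi_z(\tilde P_t) - \EE \phi_z(P_t)
  \geq \EE \left[ \Delta_t^d \, (\theta \, \EE_t P_{t+1} - P_t) \right]
  = (R - 1) \, \EE [\Delta_t^d P_t] \geq 0 .
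\]

Now let $\phi$ be nondecreasing and convex. By uniform approximation on $[p(\bar x), p(b)]$, we may assume it is continuously differentiable. On this interval, $\phi'(u)/(u |D'(u)|)$ is continuous, nonnegative, and nondecreasing. It therefore equals $\mu([p(\bar x), u])$ for a finite measure $\mu$. By Fubini's theorem, $\phi(P) = \phi(p(\bar x)) + \int \phi_z(P) \, \mu(\mathrm d z)$ on the interval, and the claim follows.
\end{proof}

\section{Proofs for Section~\ref{s:size}}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Let $u_t \coloneqq \ln(\tilde P_t/P_t)$, which is bounded, and let $L_{t+1} \coloneqq \theta M_{t+1} P_{t+1}/P_t$. On $\{I_t > 0\}$, condition \eqref{e:arb} and the definition of $T_t$ give
\begin{equation}\label{e:T}
  \EE_t L_{t+1} = 1
  \quad \text{and} \quad
  \EE_t L_{t+1} (1 + T_{t+1}) = \theta T_t .
\end{equation}
Condition \eqref{e:arb} for the second economy gives $\me^{u_t} \geq \me^{-s} \, \EE_t L_{t+1} \me^{u_{t+1}}$. By Jensen's inequality,
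\begin{equation}\label{e:u}
  u_t \geq -s + \EE_t L_{t+1} u_{t+1} \quad \text{on } \{I_t > 0\}.
\end{equation}
On $\{I_t = 0\}$ we have $T_t = 0$, $\Delta_t = 0$, and $u_t \geq 0$.

\emph{Claim (i).} Let $\epsilon_t \coloneqq (-s T_t - u_t)_+$. This is bounded, and it vanishes if $I_t = 0$ or $T_t = \infty$. Otherwise, \eqref{e:T} and \eqref{e:u} give
\[
  u_t \geq -s - \EE_t L_{t+1} (s T_{t+1} + \epsilon_{t+1}) \geq -s T_t - \EE_t L_{t+1} \epsilon_{t+1}.
\]
Thus $\epsilon_t \leq \EE_t L_{t+1} \epsilon_{t+1}$ in all cases. Lemma~\ref{l:zero}, with $\xi_t = P_t \epsilon_t$, shows that $\epsilon_t = 0$.

\emph{Claim (ii).} Let $w_t \coloneqq \lambda C_t$. Since $\tilde C_t - C_t = C_t (\me^{-\lambda u_t} - 1) \geq -w_t u_t$, equation \eqref{e:gap} gives
\begin{equation}\label{e:w}
  u_t \geq (\theta \Delta_{t-1} - \Delta_t)/w_t .
\end{equation}
Define
\[
  \epsilon_t \coloneqq \left( \frac{\theta \Delta_{t-1}}{w_t (1 + T_t)} - \frac{s T_t}{2} - u_t \right)_+ .
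\]
Since $\Delta_{t-1} \geq 0$, it suffices to show that $\epsilon_t = 0$. This process is bounded. It vanishes if $T_t = \infty$ and, by \eqref{e:w}, if $I_t = 0$.

Consider the event where $I_t > 0$ and $T_t < \infty$. Inequality \eqref{e:power}, with $\lambda/2$ in place of $\lambda$ and $q_t \leq 1$, shows that $\EE_t L_{t+1} (w_t/w_{t+1})^{1/2} \geq 1$. By the Cauchy--Schwarz inequality and \eqref{e:T},
\[
  \EE_t \frac{L_{t+1}}{w_{t+1} (1 + T_{t+1})}
  \geq \frac{\big( \EE_t L_{t+1} w_{t+1}^{-1/2} \big)^2}{\EE_t L_{t+1} (1 + T_{t+1})}
  \geq \frac{1}{\theta w_t T_t}.
\]
Now bound $u_{t+1}$ from below using the definition of $\epsilon_{t+1}$, and substitute in \eqref{e:u}. Since $\Delta_t \geq 0$ and $\EE_t L_{t+1} T_{t+1} \leq T_t - 1$, we obtain
\[
  u_t \geq \frac{\Delta_t}{w_t T_t} - \frac{s (1 + T_t)}{2} - \EE_t L_{t+1} \epsilon_{t+1}.
\]
Multiply this by $T_t$, add \eqref{e:w}, and divide by $1 + T_t$. The terms in $\Delta_t$ cancel, leaving
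\[
  u_t \geq \frac{\theta \Delta_{t-1}}{w_t (1 + T_t)} - \frac{s T_t}{2} - \EE_t L_{t+1} \epsilon_{t+1}.
\]
So $\epsilon_t \leq \EE_t L_{t+1} \epsilon_{t+1}$, and Lemma~\ref{l:zero} again gives $\epsilon_t = 0$.

\emph{Sharpness.} Fix $n \geq 1$ and $r > 0$. Let $\theta = 1$, $M_t = \me^{-r}$, $P_t = \me^{r (t \wedge n)}$, and $I_t = \mathbf 1\{t < n\}$, and define $Y_t$ by \eqref{e:clear}. This is an economy with $T_0 = n$. Let $\tilde M_t = \me^{-r-s}$. For small $s$, an equilibrium is given by $\tilde P_t = P_t \me^{u_0 + st}$ for $t \leq n$ and $\tilde P_t = P_t$ for $t > n$, where $u_0$ solves
\[
  \sum_{t=0}^n \left[ D(P_t \me^{u_0 + st}) - D(P_t) \right] = 0 .
\]
Indeed, inventories stay positive before $n$ and vanish at $n$, and this equation forces $\tilde P_n \geq P_n$. By the implicit function theorem,
\[
  \lim_{s \downarrow 0} \frac{-u_0}{s T_0}
  = \frac{\sum_{t=0}^n t \, P_t |D'(P_t)|}{n \sum_{t=0}^n P_t |D'(P_t)|}.
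\]
Under isoelastic demand, this ratio tends to $1/2$ as $r \downarrow 0$. It tends to $1$ if $D$ is chosen so that $|D'(P_n)|$ becomes large relative to the slopes at $P_0, \ldots, P_{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
The two equilibria are jointly stationary with $\Delta_t \geq 0$, by the argument that precedes Lemma~\ref{l:trunc}. Take $\phi(P) = P$, so that $g_t = P_t/(\lambda C_t)$ and $g$ is proportional to $P^{1+\lambda}$. On $\{I_t > 0\}$ we have $\EE_t P_{t+1} = \me^{r + \delta} P_t$. By Jensen's inequality,
\[
  \theta \, \EE_t g_{t+1} \geq \me^{(1+\lambda) r + \lambda \delta} g_t \geq [1 + (1+\lambda) r + \lambda \delta] \, g_t .
\]
Taking expectations in \eqref{e:one} and using stationarity,
\[
  \EE \tilde P_t - \EE P_t \geq \EE \left[ \Delta_t (\theta \, \EE_t g_{t+1} - g_t) \right]
  \geq [(1+\lambda) r + \lambda \delta] \, \EE [\Delta_t g_t]. \qedhere
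\]
\end{proof}

\end{document}
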